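\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb R}
\def\M{\mathcal M_p}
\def\D{\mathcal D}
\def\la{\lambda}
\def\e{\varepsilon}
\def\s{\sigma}
\def\Om{\Omega}
\def\pa{\partial}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A sharp Liouville theorem for $p$-plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Pogorelov type estimate for the $p$-Monge-Amp\`ere equation which requires no bound on the gradient. Consequently an entire solution with constant right hand side is quadratic as soon as it lies above a strictly $p$-plurisubharmonic quadratic polynomial. We show that this hypothesis cannot be dropped if $3\leq p<n$ and $(n,p)\neq(5,3)$. For even $n\geq 2p\geq8$ we construct non-quadratic entire solutions growing like $|x|^{2+o(1)}$, so the exponent $2$ is optimal.
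\end{abstract}

\section*{Introduction}

A $C^2$ function on a domain in $\R^n$ is {\it $p$-plurisubharmonic} if every sum of $p$ eigenvalues of its Hessian is non-negative. By a theorem of Harvey and Lawson \cite{HL}, these are precisely the functions whose restrictions to $p$-dimensional minimal submanifolds are subharmonic. The product of all these sums,
$$\M(u)=\prod_{1\leq i_1<\cdots<i_p\leq n}(\la_{i_1}+\cdots+\la_{i_p}),$$
is the $p$-Monge-Amp\`ere operator. It reduces to the determinant of the Hessian for $p=1$ and to the Laplacian for $p=n$. In what follows $1\leq p\leq n-1$, and solutions are always understood to be $p$-plurisubharmonic.

For $p=1$ the J\"orgens-Calabi-Pogorelov theorem says that every entire solution of $\M(u)=1$ is a quadratic polynomial. For general $p$, Dinew \cite{Di} proved a Pogorelov type estimate whose constant depends on $\sup|Du|$. He deduced that entire solutions satisfying
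$$C^{-1}|x|^2-C\leq u\leq C|x|^2+C$$
are quadratic, and asked whether the lower bound alone is enough.

Our first result removes the gradient of $u$ from the constant, at the price of a larger power of the weight.

\begin{theorem}[Second order interior estimate]\label{A}
Let $\Om\subset\R^n$ be a bounded domain and let $u\in C^4(\Om)\cap C(\overline\Om)$ solve $\M(u)=f(x,u)$, where $f>0$ is of class $C^2$. Let $w\in C^2(\Om)\cap C(\overline\Om)$ be $p$-plurisubharmonic, with $w>u$ in $\Om$ and $w=u$ on $\pa\Om$. Then
$$(w-u)^\beta\left(|D^2u|+|Du|^2\right)\leq C,$$
where $\beta=\beta(n,p)$ and $C$ depends only on $n$, $p$, ${\rm diam}\,\Om$, $\sup_\Om|Dw|$ and $\|\log f\|_{C^2}$.
\end{theorem}

This gives a positive answer to Dinew's question. In fact it characterizes all the quadratic solutions, including the non-convex ones.

\begin{theorem}[Liouville theorem]\label{B}
A solution $u\in C^4(\R^n)$ of $\M(u)=1$ is a quadratic polynomial if and only if $u\geq Q$ for some quadratic polynomial $Q$ such that all sums of $p$ eigenvalues of $D^2Q$ are positive. In particular $u$ is quadratic if $u\geq c|x|^2-C$ with $c>0$.
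\end{theorem}

One would like to do without any hypothesis, as for $p=1$, or at least to assume only that $u$ is bounded from below. This is impossible.

\begin{theorem}[Non-quadratic entire solutions]\label{C}
If $3\leq p\leq n-1$ and $(n,p)\neq(5,3)$, then $\M(u)=1$ has a smooth entire solution which is not a quadratic polynomial. If moreover $n\geq p+3$, there is such a solution which is bounded from below.
\end{theorem}

Nor can the exponent $2$ be lowered, even in the presence of an almost quadratic upper bound.

\begin{theorem}[Optimality of the exponent]\label{E}
Let $n$ be even and $4\leq p\leq n/2$. Then $\M(u)=1$ has a smooth entire solution $u\geq0$ which is not a quadratic polynomial and satisfies
$$\lim_{|x|\to\infty}\frac{\log u(x)}{\log|x|}=2.$$
\end{theorem}

We have not been able to decide whether non-quadratic entire solutions exist for $p=2$ or for $(n,p)=(5,3)$. We also do not know whether the exponent is optimal outside the range of Theorem \ref{E}.

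\medskip
{\bf Relation to previous work.} Chu and Dinew \cite{CD} obtained a gradient-free estimate for $f=1$, $w=0$, and the Liouville theorem under $u\geq c|x|^2-C$, assuming in addition that the sums of $p-1$ eigenvalues are bounded from below. They also raised the problem of finding optimal hypotheses. Dong \cite{Do} treated $n=3$, $p=2$ under the condition $\la_3\geq-\la_1/2$, and stated the general case as open.

For the $k$-Hessian equation the theorem with a one-sided bound was recently proved by Wang \cite{Wa} when $2k>n$, and by Hu and Jiao \cite{HJ} in general. For the complex Monge-Amp\`ere equation see \cite{CL,HS}. The argument in \cite{HJ} rests on a distance function barrier, and may well adapt to $\M$ when $w$ is constant. Our proof is different. It is a maximum principle computation in the tradition of \cite{CW,LRW,CD}, applied to a {\it sum} of the largest eigenvalue and a gradient term. It uses a concavity inequality of the kind that appears in \cite{Do,SS}.

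The ansatz $a(t)|y|^2+b(t)$ behind Theorem \ref{C} is the one Warren \cite{War} used for $\s_k$. Here it only yields solutions of $\M=0$, which then have to be corrected. The proof of Theorem \ref{E} is an improvement of flatness argument relying on Savin's theorem \cite{Sa}. We are not aware of earlier non-quadratic entire solutions of $\M(u)=1$ with $1<p<n$.

\medskip
Section 1 contains the algebraic facts and the classical results that we need. Theorems \ref{A} and \ref{B} are proved in Sections 2 and 3. The examples are constructed in Sections 4 and 5, which are independent of each other.

\section{Preliminaries}
\subsection{Notation and conventions}
The letters $c,C$ denote positive constants which may change from line to line. Eigenvalues are ordered so that $\la_1\geq\cdots\geq\la_n$. The letters $I,J$ denote $p$-element subsets of $\{1,\dots,n\}$, of which there are $N=\binom np$. For $\xi\in\R^n$ we write $\xi_I=\sum_{i\in I}\xi_i$, and we call the numbers $\la_I$ the {\it $p$-sums}. The open cone of symmetric matrices with positive $p$-sums is denoted by $P_p$. On it we have
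\begin{equation}\label{top}
|\la_i|\leq p\la_1,\qquad \la_1\leq\la_1+\cdots+\la_p .
\end{equation}
The second inequality holds because $\la_2+\cdots+\la_{p+1}>0$.

\subsection{Derivations on the exterior algebra}
As in \cite{HL,Di}, a symmetric matrix $A$ acts on $\Lambda^p\R^n$ as a derivation $\D_A$, which depends linearly on $A$. In the standard basis $(\D_A)_{II}=\sum_{i\in I}A_{ii}$. If $I\setminus J=\{i\}$ and $J\setminus I=\{j\}$, then $(\D_A)_{IJ}=\pm A_{ij}$. All other entries vanish.

The eigenvalues of $\D_A$ are the $p$-sums of $A$, so $\M(A)=\det\D_A$. Hence $\log\M$ is increasing and concave on $P_p$. Moreover
\begin{equation}\label{add}
\M(A+B)\geq\prod_I(\la_I(A)+b)\quad\text{if all }\la_I(B)\geq b\text{ and all }\la_I(A)+b>0.
\end{equation}

\subsection{Classical results}
A continuous function $v$ is a {\it subsolution} of $\M=c>0$ if every $C^2$ function touching it from above has, at the contact point, Hessian in $P_p$ and $\M\geq c$. A {\it supersolution} will be a $p$-plurisubharmonic $C^2$ function with $\M\leq c$. On a bounded domain a $C^2$ solution lies above every subsolution, and below every supersolution, for which this holds on the boundary. To see it, add $\delta|x|^2$ to the difference and look at an interior maximum.

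By \cite{CNS}, the equation $\M(u)=c$ in a ball with smooth boundary values has a unique solution, which is smooth up to the boundary. If $\M(u)=1$ and $D^2u$ is bounded, then the equation is uniformly elliptic and concave. The Evans-Krylov and Schauder estimates \cite{GT} then give interior bounds on all higher derivatives.

We also need the following consequence of \cite[Theorem 1.1]{Sa} and the Schauder estimates.

\begin{theorem}[Savin]\label{savin}
Let $F$ be a continuous non-decreasing function on symmetric matrices with $F(0)=0$. Suppose that $F$ is $C^2$ and uniformly elliptic near $0$. If $F(D^2v)=0$ in $B_1$ and $\sup|v|\leq c$, then $\|v\|_{C^{2,\alpha}(B_{1/4})}\leq C\sup|v|$. The constants depend only on $n$, $\alpha\in(0,1)$, the neighborhood, and the ellipticity and $C^2$ bounds of $F$ there.
\end{theorem}

\subsection{A concavity inequality}
At a diagonal matrix in $P_p$ the linearization of $\log\M$ is
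$$L=\sum_iF^i\pa_{ii},\qquad F^i=\sum_{I\ni i}\frac1{\la_I}.$$
If this matrix is $D^2u(x_0)$, then $Lu=N$ at $x_0$. Also $Lw\geq0$ for every $p$-plurisubharmonic $w$. The next lemma is where $p<n$ is essential.

\begin{lemma}\label{conc}
If all $\la_I>0$ and $\la_1>\la_2$, then for every $\xi\in\R^n$
$$\sum_I\frac{\xi_I^2}{\la_I^2}+2\sum_{l>1}\frac{F^l\xi_l^2}{\la_1-\la_l}\geq\frac{(F^1\xi_1)^2}{3N^2}.$$
\end{lemma}
\begin{proof}
Among the sets containing $1$ choose $I$ with the smallest $\la_I$, so that $F^1\leq N/\la_I$. Pick $l\notin I$ and put $J=(I\setminus\{1\})\cup\{l\}$. Then $0<\la_J<\la_I$, $\la_1-\la_l=\la_I-\la_J<\la_I$ and $F^l\geq1/\la_I$. So the left hand side is at least $(\xi_I^2+\xi_J^2+\xi_l^2)/\la_I^2$. It remains to note that $\xi_1=\xi_I-\xi_J+\xi_l$.
\end{proof}

\begin{lemma}\label{eig}
Let $u\in C^4$, $D^2u\in P_p$ and $g=\log\M(u)$. Let $\Psi\in C^2$ satisfy $\Psi\geq\la_1(D^2u)$, with equality at $x_0$. Suppose that $D^2u(x_0)$ is diagonal and that $\la_1$ has multiplicity $m$ there. Then at $x_0$
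$$L\Psi\geq g_{11}+2\sum_{l>m}\frac{F^l\Psi_l^2}{\la_1-\la_l}+\frac{(F^1\Psi_1)^2}{3N^2}.$$
If $m>1$, then $\Psi_1=\cdots=\Psi_m=0$ at $x_0$.
\end{lemma}
\begin{proof}
By \cite[Lemma 5]{BCD} we have $u_{kli}=\Psi_i\delta_{kl}$ for $k,l\leq m$, and
\begin{equation}\label{bcd}
\Psi_{ii}\geq u_{11ii}+2\sum_{l>m}\frac{u_{1li}^2}{\la_1-\la_l}.
\end{equation}
If $i,k\leq m$ are distinct, then $\Psi_i=u_{kki}=u_{kik}=0$. This is the last claim.

Put $B=(u_{ij1})$ and $\xi_i=u_{ii1}$. Differentiating $g=\log\det\D_{D^2u}$ twice gives
$$Lu_{11}=g_{11}+\sum_{I,J}\frac{(\D_B)_{IJ}^2}{\la_I\la_J}\geq g_{11}+\sum_I\frac{\xi_I^2}{\la_I^2}+2\sum_{l>m}\frac{F^l-F^1}{\la_1-\la_l}\,u_{11l}^2.$$
Here we kept only the diagonal entries and those for which $I$ and $J$ differ by exchanging $1$ and some $l>m$. Multiply (\ref{bcd}) by $F^i$, sum over $i$, and keep only $i=1$ and $i=l$ in the double sum. As $u_{11l}=\Psi_l$, we get
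$$L\Psi\geq g_{11}+2\sum_{l>m}\frac{F^l\Psi_l^2}{\la_1-\la_l}+\sum_I\frac{\xi_I^2}{\la_I^2}+2\sum_{l>m}\frac{F^l\xi_l^2}{\la_1-\la_l}.$$
If $m>1$ we are done. If $m=1$ we apply Lemma \ref{conc}, with $\xi_1=\Psi_1$.
\end{proof}

\section{Second order estimate}

\begin{proof}[Proof of Theorem \ref{A}]
Assume that $0\in\Om$, and put $d={\rm diam}\,\Om$ and $\eta=w-u$. Comparison of $u$ with $w+C(|x|^2-d^2)$ gives $\eta\leq C$. Replacing $w$ by $w-\e$ and letting $\e\to0$ at the end, we may assume that $u$ is $C^4$ up to the boundary.

For constants $\beta\geq\max\{2,N-1\}$ and $A>0$ to be chosen, set
$$\kappa=\frac\beta\eta,\qquad\Gamma=\frac\kappa2|Du|^2,\qquad\Phi=\la_1+\Gamma.$$
Note that $\kappa\geq c$ and $|Du|^2\leq C\Gamma$. By (\ref{top}) it suffices to bound the maximum $M$ of $\eta^\beta\Phi e^{A|x|^2/2}$, which is attained at an interior point $x_0$. We diagonalize $D^2u(x_0)$ and compute at $x_0$. We may assume that $\Phi\geq C_1\kappa$ with $C_1$ as large as we wish, since otherwise $M$ is bounded.

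The function $\Psi=M\eta^{-\beta}e^{-A|x|^2/2}-\Gamma$ touches $\la_1$ from above at $x_0$. Put $\zeta_i=\kappa(u_i-w_i)$, so that $\kappa_i=\kappa\zeta_i/\beta$, and let $g=\log f(x,u(x))$. Differentiation gives
\begin{equation}\label{first}
\Psi_i=(\Phi-\la_i)\zeta_i-b_i,\qquad b_i=\frac\Gamma\beta\zeta_i+A\Phi x_i+\kappa\la_iw_i,
\end{equation}
and, since $Lu_k=g_k$,
\begin{align}\label{second}
L\Psi=\sum_iF^i\Big[&\Phi(\zeta_i-Ax_i)^2-\kappa\la_i^2-A\Phi+\Big(\frac\Phi\beta-\frac{2\Gamma}{\beta^2}\Big)\zeta_i^2-\frac2\beta\la_i\zeta_i(\zeta_i+\kappa w_i)\Big]\\
&-\kappa\Big(\Phi-\frac\Gamma\beta\Big)L\eta-\kappa\,Du\cdot Dg.\notag
\end{align}
As $L\eta\geq-N$ and $|Dg|\leq C(1+|Du|)$, the last line is at most $C\kappa\Phi$. Similarly $g_{11}\geq-C(1+|Du|^2+\la_1)\geq-C\kappa\Phi$. For $C_1$ large we also have
\begin{equation}\label{zeta}
\zeta_i^2\leq\tfrac32\kappa^2|Du|^2+3\kappa^2|Dw|^2\leq3\kappa(\Phi-\la_1)+\tfrac1{100}\kappa\Phi.
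\end{equation}

Next we bound $L\Psi$ from below using Lemma \ref{eig}. For $l>m$,
$$\frac{\Psi_l^2}{\la_1-\la_l}\geq\frac{\Psi_l^2}{\Phi-\la_l}\geq2\Psi_l\zeta_l-(\Phi-\la_l)\zeta_l^2.$$
If $m>1$ and $l\leq m$, the right hand side is non-positive, because $\Psi_l=0$. If $m=1$, then (\ref{zeta}) gives
$$\frac{(F^1\Psi_1)^2}{3N^2}\geq4F^1\Psi_1\zeta_1-12N^2\zeta_1^2\geq4F^1\Psi_1\zeta_1-C\kappa\Phi.$$
In both cases, by (\ref{first}),
$$L\Psi\geq2\sum_iF^i\big[2\Psi_i\zeta_i-(\Phi-\la_i)\zeta_i^2\big]-C\kappa\Phi=2\sum_iF^i\big[(\Phi-\la_i)\zeta_i^2-2b_i\zeta_i\big]-C\kappa\Phi.$$
Together with (\ref{second}) this yields
\begin{equation}\label{main}
\sum_iF^i\big[(\Phi-2\la_i)\zeta_i^2+\kappa\la_i^2+A\Phi-e_i\big]\leq C\kappa\Phi,
\end{equation}
where the error terms satisfy, by (\ref{top}),
$$|e_i|\leq C(p)\Big(\frac{\Phi\zeta_i^2}\beta+Ad\,\Phi|\zeta_i|+A^2d^2\Phi+\kappa|Dw||\la_i||\zeta_i|\Big).$$
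We choose $\beta=\beta(n,p)$ large, $Ad^2$ small and then $C_1$ large. The Cauchy-Schwarz inequality then gives
\begin{equation}\label{err}
|e_i|\leq\tfrac1{200}(\Phi\zeta_i^2+\kappa\la_i^2)+\tfrac12A\Phi.
\end{equation}

We claim that
\begin{equation}\label{pos}
(\Phi-2\la_i)\zeta_i^2+\kappa\la_i^2\geq\tfrac1{100}(\Phi\zeta_i^2+\kappa\la_i^2).
\end{equation}
With $t=\la_i/\Phi\leq1$ and $y=\zeta_i^2/(\kappa\Phi)$ this reads $(1-2t)y+t^2\geq\frac1{100}(y+t^2)$, which is clear for $t\leq\frac13$. For $t\geq\frac13$, (\ref{zeta}) gives $y\leq3(1-t)+\frac1{100}$, so the right hand side is less than $\frac1{25}$. The left hand side is at least $\frac19$ if $\frac13\leq t\leq\frac12$. If $t\geq\frac12$ it is at least $7t^2-9t+3-\frac1{100}\geq\frac3{28}-\frac1{100}$. The claim follows.

From (\ref{main}), (\ref{err}) and (\ref{pos}) we obtain
$$\sum_iF^i(1+\zeta_i^2)\leq C\kappa.$$
Thus every $\la_I$ is at least $c/\kappa$, and the equation together with (\ref{top}) gives $\la_1\leq C\kappa^{N-1}$. Since $F^i\geq1/(p\la_1)$, we also have $|\zeta|^2\leq C\kappa\la_1$. Hence $\Gamma\leq|\zeta|^2/\kappa+\kappa|Dw|^2\leq C\kappa^{N-1}$. So $\Phi\leq C\eta^{1-N}$ at $x_0$, and $M\leq C$.
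\end{proof}

\section{Liouville theorem}

\begin{proof}[Proof of Theorem \ref{B}]
If $u$ is quadratic we take $Q=u$. Conversely, let $u\geq Q$ and let $Q_2$ be the quadratic part of $Q$. For small $c>0$ the form $w_0=Q_2-c|x|^2$ is $p$-plurisubharmonic, and $u-w_0\geq\frac c2|x|^2-C$.

Put $u_R(x)=R^{-2}u(Rx)$ and $w=w_0+1$. For large $R$ the set $\{u_R<w\}$ lies in the ball of radius $2/\sqrt c$. For a fixed point $x$ we have $(w-u_R)(x/R)\to1$ as $R\to\infty$. Applying Theorem \ref{A} to $u_R$ at $x/R$, we get $|D^2u(x)|\leq C$ with $C$ independent of $x$. The Evans-Krylov estimate now gives $[D^2u]_{C^\alpha(B_R)}\leq CR^{-\alpha}$ for all $R$, so $D^2u$ is constant.
\end{proof}

\section{Non-quadratic entire solutions}

The solutions in Theorem \ref{C} will be bounded perturbations of solutions of $\M=0$. The following lemma also allows us to raise $n$ and $p$ simultaneously.

\begin{lemma}\label{perron}
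Let $q<k$ and let $U,V\in C^2(\R^k)$ be $q$-plurisubharmonic. Suppose that $\mathcal M_q(U)=0$, $\mathcal M_q(V)\geq1$, $V\leq U$, and $U-V\to0$ at infinity. Let $j\geq0$, $n=k+j$ and $p=q+j$. Then $\M(u)=1$ has a smooth solution on $\R^n=\R^k\times\R^j$ with $V(x')\leq u(x',x'')\leq U(x')$.
\end{lemma}
\begin{proof}
For a function of $x'$ alone, $\M$ is a product of powers of the operators $\mathcal M_l$ on $\R^k$ with $q\leq l\leq\min\{p,k\}$, and $\mathcal M_q$ does occur. An $l$-sum is $l/q$ times the average of the $q$-sums contained in it. So the AM-GM inequality gives $\mathcal M_l(V)\geq1$. Hence, on $\R^n$, $V$ is a subsolution and $\M(U)=0$.

Let $u_R$ solve $\M(u_R)=1$ in $B_R$, with smooth boundary values within $1/R$ of $U$. Then $V-1/R\leq u_R\leq U+1/R$. It suffices to bound $D^2u_R$ on an arbitrary compact set $E$, uniformly for large $R$.

Choose $\delta>0$ such that $U+\delta|x-x_0|^2$ is a supersolution in $B_1(x_0)$ for all $x_0\in E$. Comparison in these balls gives $u_R\leq U-\delta+1/R$ on $E$. Choose $R_1$ such that $E\subset\{|x'|<R_1\}$ and $U-V\leq\delta/4$ for $|x'|\geq R_1$. The function
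$$w=U-\frac\delta2+\delta_1\Big(\frac jq|x'|^2-|x''|^2\Big)$$
is $p$-plurisubharmonic. Take $\delta_1>0$ so small that the last term is at most $\delta/8$ for $|x'|\leq R_1$, and at least $-\delta/8$ on $E$.

Let $R$ be large. Then $w-u_R\geq\delta/4$ on $E$, while $w<u_R$ where $|x'|=R_1$. We also have $w<u_R$ where $|x'|\leq R_1$ and $|x''|$ exceeds a constant independent of $R$. So Theorem \ref{A} applies on $\{u_R<w\}\cap\{|x'|<R_1\}$ and gives the required bound.
\end{proof}

\subsection{Solutions of the homogeneous equation}
Write $\R^k=\R^{m_1}\times\R^{m_2}\ni(y,z)$, $r=|y|$ and $\rho=|z|$. The Hessian of a function $U(r,\rho)$ has the eigenvalues $U_r/r$ and $U_\rho/\rho$, with multiplicities $m_1-1$ and $m_2-1$. The other two are the eigenvalues of its Hessian in the variables $(r,\rho)$. We use three models.

\medskip\noindent{\bf (a)} $q=4$, $(m_1,m_2)=(5,1)$ and $U=\frac12\rho^2r^2-\frac14\rho^4$. The eigenvalues are
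$$r^2+\rho^2,\qquad\rho^2\ \ (\text{four times}),\qquad-3\rho^2.$$

\noindent{\bf (b)} $q=3$, $(m_1,m_2)=(3,1)$ and $U=\frac12\rho^3r^2-\frac1{10}\rho^5$. The eigenvalues are
$$3\rho r^2+\rho^3,\qquad\rho^3\ \ (\text{twice}),\qquad-2\rho^3.$$

\noindent{\bf (c)} $q=3$, $k\geq6$ and $(m_1,m_2)=(\lceil k/2\rceil,\lfloor k/2\rfloor)$. We define $U$ by the formula in (b) for $\rho\leq r$, and extend it by $U(r,\rho)=U(\rho,r)$. Then $U\geq0$. For $\rho\leq r$ the eigenvalues are
$$3\rho r^2+\rho^3,\quad\tfrac12(3\rho r^2-\rho^3)\ \ (m_2-1\text{ times}),\quad\rho^3\ \ (m_1-1\text{ times}),\quad-2\rho^3,$$
in decreasing order. On $\{r=\rho\}$ we have $U_r=U_\rho$, so the even reflection is of class $C^2$.

\medskip
In each case $U\in C^2(\R^k)$ and the smallest $q$-sum vanishes identically.

\subsection{Subsolutions}
\begin{lemma}\label{sub}
For each of the three models there is a function $V$ as in Lemma \ref{perron}.
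\end{lemma}
\begin{proof}
All sums of three or more eigenvalues of the Hessian of $-(1+|x|^2)^{-1/4}$ are at least $\frac14(1+|x|^2)^{-5/4}$. Fix a unit vector $e$ in the $z$-space and put
$$\varphi(x)=-\int_\R(1+|x-se|^2)^{-1/4}(1+|s|)^{-2/3}\,ds.$$
Since $\frac12+\frac23>1$, the function $\varphi$ is smooth and tends to $0$ at infinity. Integrating only over $|s|\leq1$, we see that $\varphi\leq-c(1+|x|)^{-1/2}$ and that the smallest $q$-sum $b$ of $D^2\varphi$ satisfies
\begin{equation}\label{b1}
b\geq c(1+|x|)^{-5/2}.
\end{equation}
If $m_2=1$, integrating over $|s-z|\leq1$ gives in addition
\begin{equation}\label{b2}
b\geq c(1+\rho)^{-2/3}(1+r)^{-5/2}.
\end{equation}

We shall find a smooth function $h_0=O((1+|x|)^{-1})$ such that $W=U+h_0+\varphi$ is $q$-plurisubharmonic for large $|x|$, and $\mathcal M_q(W)\to\infty$ at infinity. Then $V=W+A\varphi$ has all the required properties for large $A$. Below $|x|$ is large, and we use (\ref{add}) repeatedly.

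In case (a) we take $h_0=0$. Six of the fifteen $4$-sums of $D^2U$ equal $r^2$, and four equal $r^2+4\rho^2$. So $\mathcal M_4(W)\geq b^5(r^2+b)^6|x|^8$. By (\ref{b2}) this is at least $c|x|^{2/3}$ for $r\leq1$, and at least $c|x|^{25/6}$ for $r\geq1$.

In cases (b) and (c) the Hessian of $U$ vanishes on $\{z=0\}$, and a correction is needed. Let $h$ be a small multiple of $|\xi|^2$ on the unit ball of $\R^{m_2}$, cut off so that it is supported in $|\xi|<2$. Then $H(\xi)=\frac12|\xi|^3+h(\xi)$ is uniformly convex on $|\xi|\leq2$. Let $h_0=r^{-1}h(rz)$ for $r\geq2$, cut off so that it vanishes for $r\leq1$. In case (c) we add the analogous term with $y$ and $z$ exchanged. In that case it suffices to consider $\rho\leq r$, the other half being treated in the same way.

Observe that $\binom{m_1}3\leq\frac14\binom k3$, and likewise for $m_2$. Suppose that at some point all the $3$-sums of $D^2W$ are at least $cr^{-5/2}$, and all but $\binom{m_1}3$ of them are at least $cr$. With $N=\binom k3$ we then have
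\begin{equation}\label{count}
\mathcal M_3(W)^{1/N}\geq cr^{3/4-5/8}=cr^{1/8}.
\end{equation}

Consider first the region $r\geq1$, $\rho r\leq2$. There $r$ is large and $U+h_0=r^{-1}H(rz)-\rho^5/10$. The $yy$ block of the Hessian of this function is $O(r^{-3})$, the mixed block is $O(r^{-1})$, and the $zz$ block is at least $cr$. Hence
$$D^2(U+h_0)\geq\diag(-Cr^{-3}I_{m_1},\,crI_{m_2}).$$
By (\ref{b1}), the function $W$ is $3$-plurisubharmonic there and (\ref{count}) applies. In the remaining regions $h_0=0$.

In case (b) the $3$-sums of $D^2U$ are $0$, $3\rho r^2$ (twice) and $3\rho|x|^2$. For $r\leq1$, (\ref{b2}) gives $\mathcal M_3(W)\geq b^3\rho^3\geq c\rho$. For $r\geq1$ and $\rho r\geq2$, (\ref{b1}) gives $\mathcal M_3(W)\geq c|x|^{-1/2}\rho^3r^4\geq c|x|^{1/2}$.

In case (c), if $2/r\leq\rho\leq r/2$, every $3$-sum of $D^2U$ involving one of the $m_2$ largest eigenvalues is at least $\frac32\rho(r^2-\rho^2)\geq r$. So (\ref{count}) applies again. If $r/2\leq\rho\leq r$, the sums omitting the negative eigenvalue are at least $cr^3$. They make up at least half of all the sums, so $\mathcal M_3(W)^{1/N}\geq cr^{3/2-5/4}$.
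\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Apply Lemmas \ref{perron} and \ref{sub}. Model (b) covers $n-p=1$, $p\geq3$. Model (a) covers $n-p=2$, $p\geq4$. Model (c) covers $n-p\geq3$, $p\geq3$. The solution differs by a bounded function from $U$, which is homogeneous of degree $4$ or $5$, so it is not quadratic. In case (c) it is bounded from below.
\end{proof}

\section{Optimality of the exponent}

In this section $n=2m$ and $4\leq p\leq m$. We write $x=(y,z)\in\R^m\times\R^m$, $r=|y|$ and $\rho=|z|$. A function is called {\it invariant} if it has the form $u(r,\rho)$ with $u(r,\rho)=u(\rho,r)$. A $p$-plurisubharmonic function is subharmonic on $m$-planes. So if it is invariant, it is non-decreasing in $r$ and in $\rho$.

For large $K$ define $a=a(K)>0$ by $\M(\diag(aI_m,KI_m))=1$, and put
$$\s=\s(K)=\sqrt{a/K},\qquad Q_K=\tfrac12(\s^2r^2+\rho^2).$$
Thus $\M(Q_K)=K^{-N}$. Exactly $Z=\binom mp\leq N/2$ of the $p$-sums equal $pa$, and the others lie in $[K,pK]$. Therefore
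\begin{equation}\label{sigma}
cK^{-N}\leq\s\leq K^{-1}.
\end{equation}

At each scale our solution will be close to $KQ_K$ near the plane $\{z=0\}$, and to its mirror image near $\{y=0\}$. The parameter $K$ will change very slowly with the scale. The reason is that, once the $y$ variables are rescaled so that $Q_K$ becomes round, the second plane influences only a thin neighborhood of a subspace of codimension $m$.

\subsection{A barrier vanishing on the two planes}
Let $\Pi=\{r\rho=0\}$.

\begin{lemma}\label{chi}
There exist $\gamma\in(1,2)$ and an invariant function $\chi$, positively homogeneous of degree one, with the following properties.
\begin{enumerate}
\item[(i)] $0<\chi\leq\min\{r,\rho\}$ off $\Pi$, and $\chi/\rho\to1$ as $\rho/r\to0$.
\item[(ii)] $\chi^2\in C^2(\R^n\setminus\{0\})$. Its Hessian belongs to $P_p$ off $\Pi$, and equals $\diag(0,2I_m)$ on $\{z=0\}$.
\item[(iii)] $\chi^\gamma$ is $p$-plurisubharmonic off $\Pi$.
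\end{enumerate}
\end{lemma}
\begin{proof}
For a positive function $\omega$ on $(0,1]$ put
$$\Theta[\omega]=\Big(1+\frac{\tau\omega'}\omega\Big)H(\tau,\omega),\qquad H(\tau,\omega)=\frac1{1+\omega}\Big(\frac12+\frac{2\omega}{1+3\tau\omega}\Big).$$
Note that $H(\tau,\omega)\leq H(0,\omega)$, and that $H(0,\omega)$ has positive derivative in $\omega$. For $\omega_0=1/(2-\tau)$ we find
$$\Theta[\omega_0]=\frac{3+\tau}{3+2\tau-\tau^2},$$
which is less than $1$ on $(0,1)$ and equals $1$ at the endpoints.

Let $\omega_1=\omega_0e^{-s(1-\tau)(1-2\tau)}$. At $s=0$ the $s$-derivative of $\Theta[\omega_1]$ is negative at both endpoints. So for a small fixed $s>0$ we have $\Theta[\omega_1]<1$ on $[0,1]$. Finally let $\omega=\tau^t\omega_1$ with $t>0$ small. Near $\tau=0$ we use $\Theta[\omega]\leq(1+t+\tau\omega_1'/\omega_1)H(0,\omega_1)$, and elsewhere we use continuity in $t$. This gives
$$\Theta[\omega]\leq1-2\delta\quad\text{on }(0,1]$$
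for some $\delta\in(0,\frac12)$. The function $R=\tau\omega$ is increasing and $R(1)=1$.

Define $k(\tau)$ by $k'/k=1/(\tau+R)$ and $k/\tau\to1$ as $\tau\to0$. This is possible since $R=O(\tau^{1+t})$, and it gives $k\leq\tau$. For $\rho\leq r$ let $\psi=\chi^2=r^2k(\tau)$ with $\tau=\rho^2/r^2$, and extend by symmetry. Then (i) holds. Put
$$\mu=\psi_r/r=2(k-\tau k'),\qquad\nu=\psi_\rho/\rho=2k'.$$
We have $\mu=R\nu\leq\nu$ and $\mu'=-\tau\nu'$, hence $\mu'=\nu\tau R'/(\tau+R)>0$. A direct computation shows that
$$D^2\psi=E-2\mu'\,\xi\otimes\xi,\qquad E=\diag(\mu I_m,\nu I_m),\qquad\xi=\Big(\sqrt\tau\,\frac yr,\,-\frac z\rho\Big).$$
As $\tau\to0$ we have $\mu,\mu'\to0$ and $\nu\to2$. At $\tau=1$ we have $\mu=\nu$, so the even reflection is $C^2$.

Consider $E'=E-\frac{2\mu'}{1-2\delta}\xi\otimes\xi$. By interlacing, all its eigenvalues but the smallest are at least $\mu$. The smallest is at least $-3\mu$, because
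$$2\mu'\langle(E+3\mu)^{-1}\xi,\xi\rangle=\frac{2\tau R'}{\tau+R}\Big(\frac\tau{4R}+\frac1{1+3R}\Big)=\Theta[\omega]\leq1-2\delta.$$
As $p\geq4$, it follows that $E'\in\overline P_p$. Since $D^2\psi=(1-2\delta)E'+2\delta E$, we get (ii).

Finally $D\psi=Ex$ and $2\psi=\langle Ex,x\rangle$, so $D\psi\otimes D\psi\leq2\psi E$. Therefore $D^2(\psi^{1-\delta})\geq(1-\delta)(1-2\delta)\psi^{-\delta}E'$. This is (iii), with $\gamma=2-2\delta$.
\end{proof}

Since $\gamma<2$, no $C^2$ function touches $\chi^\gamma$ from above at a point of $\Pi$. So $\chi^\gamma$ can be used in subsolutions across $\Pi$. We fix $c_1=\chi(1,1)$ and $c_0=c_1^2/4$.

\subsection{Flat solutions}
Let $u$ be a smooth invariant solution of $\M(u)=1$ in a ball of radius at least $3h/\s(K)$ about the origin. We say that $u$ is {\it $(K,\e)$-flat at scale $h$} if the function
$$v(x)=\frac{u(hx)-u(0)}{Kh^2}$$
satisfies
\begin{equation}\label{flat}
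|v-Q_K|\leq\e\quad\text{for }K^{1/8}\leq r\leq2/\s,\ \rho\leq2,\qquad\text{and}\qquad v(1,1)\geq c_0.
\end{equation}
Note that $v\geq0$ and $\M(v)=K^{-N}$.

\begin{lemma}\label{start}
For every $\e>0$ and all sufficiently large $K$ there is a solution which is $(K,\e)$-flat at scale $1$.
\end{lemma}
\begin{proof}
We may assume that $\e$ is small. Let $S=\frac12\chi^2+\frac12(1+\e)\s^2|x|^2$. We claim that $\M(S)\geq K^{-N}$ off the origin when $K$ is large.

Given $\delta>0$, the Hessian of $\frac12\chi^2$ is within $\delta$ of $\diag(0,I_m)$ in a conical neighborhood of $\{z=0\}$. There $Z$ of the $p$-sums of $D^2S$ are at least $(1+\e)p\s^2$. The others are at least $(1-p\delta)/(1+p\s^2)$ times the corresponding sums for $Q_K$. This proves the claim in that neighborhood, and in its mirror image, if $\delta$ is small in terms of $\e$. Elsewhere the $p$-sums are bounded from below independently of $K$, by Lemma \ref{chi}(ii).

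The Hessian of $S$ is bounded. By concavity, a radial mollification $\tilde S$ with $|\tilde S-S|\leq\e$ is a smooth invariant subsolution. Let $v$ solve $\M(v)=K^{-N}$ in $B_{3/\s}$ with boundary values $\tilde S$. By uniqueness $v$ is invariant. For large $K$ the polynomial
$$\hat Q=\tfrac12\big((1-\e)\s^2r^2+(1+2\s^2)\rho^2\big)$$
is a supersolution, and $S\leq\hat Q+\e\s^2r^2\leq\hat Q+9\e$ in the ball. Hence
$$S-\e\leq v\leq\hat Q+10\e.$$
In the region appearing in (\ref{flat}) we have $S\geq Q_K-\e$ and $\hat Q\leq Q_K+\e$ for large $K$. It follows that $Kv$ is $(K,12\e)$-flat at scale $1$. As $\e$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}[Improvement of flatness]\label{step}
There exist $\theta\in(0,\frac13)$, $C_0$ and $\e_0>0$ with the following property. Let $\e\leq\e_0$ and let $K$ be sufficiently large in terms of $\e$. If $u$ is $(K,\e)$-flat at scale $h$, then it is $(K',\e/2)$-flat at scale $\theta h$, for some $K'$ with $|K'/K-1|\leq C_0\e$.
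\end{lemma}
\begin{proof}
The constants $\theta$ and $C_0$ will depend only on $n,p$. If the lemma fails, there is a sequence of counterexamples with $\e\to0$, in which $K$ may be taken as large as we like in terms of $\e$. In particular we may assume that $K^{-1/2}$ and $\sup\{1-\chi/\rho:\ \rho/r\leq4K^{-1/8}\}$ are $o(\e)$. All limits below are taken along a subsequence. We write $Q=Q_K$.

\medskip
{\it Step 1: linearization.} Put $Y=\s y$, $X=(Y,z)$ and $V(X)=v(y,z)$, so that $Q=\frac12|X|^2$. Let $T=\diag(\s I_m,I_m)$ and $\Lambda=\D_{T^2}$. The matrix $\Lambda$ is diagonal. Its entry is $p\s^2$ if $I$ is {\it horizontal}, that is $I\subset\{1,\dots,m\}$, and lies in $[1,p]$ otherwise. Define
$$\mathcal N_\s(A)=\Lambda^{-1/2}\D_{TAT}\Lambda^{-1/2},\qquad G_\s(A)=\log\det\mathcal N_\s(A).$$
Then $\mathcal N_\s(I_n)$ is the identity, and $G_\s(D^2V)=0$.

The entry $(\D_{TAT})_{IJ}$ carries a factor $\s^2$ if both $I$ and $J$ are horizontal, and a factor $\s$ if exactly one of them is. Hence the linear map $\mathcal N_\s$ depends smoothly on $\s$ up to $\s=0$. The linearization of $G_\s$ at $I_n$ is
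$$L_\s=\alpha_\s\Delta_Y+\alpha'_\s\Delta_z,\qquad\text{with }\alpha_0=Z/m>0,\ \ \alpha_0'=(N-Z)/m>0.$$
So Theorem \ref{savin} applies, uniformly in $\s$, to $F(B)=e^{G_\s(I_n+B)}-1$. Here we set $F=-1$ where $\mathcal N_\s(I_n+B)$ is not positive definite.

Let $D=\{|Y|<2,\ |z|<2\}$. Since $\s K^{1/8}\to0$, the functions $W=(V-\frac12|X|^2)/\e$ converge in $C^2_{loc}(D\setminus\{Y=0\})$ to a solution $\varphi$ of $L_0\varphi=0$ with $|\varphi|\leq1$. The subspace $\{Y=0\}$ has codimension at least two, so $\varphi$ extends to a solution in $D$. It depends only on $|Y|$ and $|z|$. Thus near the origin
\begin{equation}\label{taylor}
\varphi=b_0+\tfrac12(b_1|Y|^2+b_2|z|^2)+O(|X|^4),\qquad\alpha_0b_1+\alpha_0'b_2=0,
\end{equation}
where the $b_i$ and the implied constant are bounded in terms of $n,p$.

\medskip
{\it Step 2: convergence close to $\{Y=0\}$.} We claim that
\begin{equation}\label{close}
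v=Q+\e\varphi(\s y,z)+o(\e)\quad\text{uniformly for }K^{1/4}\leq r\leq1/\s,\ \rho\leq1.
\end{equation}
By monotonicity in $r$ we have $W\leq2$ in all of $D$. By concavity $L_\s W\geq0$. The mean value inequality now gives the upper bound in (\ref{close}).

For the lower bound, fix $|z_0|\leq1$ and a small $t>0$. Consider the region
$$\Om=\{K^{1/8}<r<t/\s,\ |z-z_0|<\tfrac12\}.$$
Let $\tilde\varphi=\varphi-8|z-z_0|^2+C_1(|Y|^2-t^2)-t^2$, with $C_1>0$ chosen so that $L_0\tilde\varphi=1$. Put
$$B=Q+\e\tilde\varphi(\s y,z)+2\e\Gamma(y),\qquad\Gamma=-(K^{1/8}/r)^{p-2}.$$
Then $B\leq v$ on $\pa\Om$. Indeed, where $r=t/\s$ this follows from Step 1. On the rest of the boundary $\tilde\varphi+2\Gamma\leq-1\leq W$.

The function $\Gamma$ is $p$-plurisubharmonic on $\R^m\setminus\{0\}$, and $|D^2\Gamma|\leq CK^{-1/4}$ in $\Om$. As $\Gamma$ does not depend on $z$, the operator $\D_{D^2\Gamma}$ preserves the span of the horizontal basis vectors and is non-negative on it. On the orthogonal complement $\Lambda\geq1$. Therefore
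$$\Lambda^{-1/2}\D_{D^2B}\Lambda^{-1/2}\geq{\rm Id}+\e\mathcal N_\s(D^2\tilde\varphi)-C\e K^{-1/4}\,{\rm Id}.$$
The right hand side is positive definite, with determinant $1+\e+o(\e)$. So $B$ is a subsolution, and $B\leq v$ in $\Om$. At $z=z_0$ and for $K^{1/4}\leq r\leq t/\s$ this reads $W\geq\varphi-(C_1+1)t^2-o(1)$, uniformly in $z_0$. Since $t$ is arbitrary, (\ref{close}) follows.

\medskip
{\it Step 3: the region between the planes.} Let $g(\rho)=\frac12\rho^2+\e\varphi(0,z)$, and consider the cross
$$\mathcal X=\{\max\{r,\rho\}<K^{1/4},\ \min\{r,\rho\}<1\}.$$
On the part of $\pa\mathcal X$ where $r=K^{1/4}$ we have $v=g(\rho)+o(\e)$, by (\ref{close}) and (\ref{sigma}). On the part where $\rho=1$ we have $v\geq v(1,1)\geq c_0$. The rest of $\pa\mathcal X$ is the mirror image of these two parts.

We have $g'(\rho)/\rho=1+O(\e)$ in $C^1[0,1]$. Since $\gamma<2$, the function $\hat g(s)=g(s^{1/\gamma})$ is therefore convex and increasing on $[0,1]$. Let $\ell$ be its tangent line at a point of $[0,(2\theta)^\gamma]$. Then $\ell\leq\hat g$, and
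$$\ell(1)\leq\e+2(2\theta)^{2-\gamma}\leq c_0$$
if $\theta$ is small. By Lemma \ref{chi}, the function
$$\ell(\chi^\gamma)+\frac{|x|^2-2K^{1/2}}{2pK}$$
is a subsolution, and it is at most $v+o(\e)$ on $\pa\mathcal X$. Hence $v\geq\ell(\chi^\gamma)-o(\e)$ in $\mathcal X$, uniformly in $\ell$. Choosing at each point the best tangent line, we obtain
\begin{equation}\label{cross}
v\geq g(\chi)-o(\e)\quad\text{in }\mathcal X\cap\{\rho\leq2\theta\}.
\end{equation}

At the origin (\ref{cross}) gives $b_0\leq0$, while $v(K^{1/4},0)\geq0$ gives $b_0\geq0$. Thus $b_0=0$.

Now let $\frac12\theta K^{1/8}\leq r\leq K^{1/4}$ and $\rho\leq2\theta$. Then $\chi=\rho-o(\e)$, so (\ref{cross}) and monotonicity give
$$g(\rho)-o(\e)\leq v(r,\rho)\leq v(K^{1/4},\rho)=g(\rho)+o(\e).$$
Combining this with (\ref{close}) and (\ref{taylor}), we conclude that
\begin{equation}\label{final}
v=\tfrac12\big((1+\e b_1)\s^2r^2+(1+\e b_2)\rho^2\big)+O(\e|X|^4)+o(\e)
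\end{equation}
for $\frac12\theta K^{1/8}\leq r\leq1/\s$ and $\rho\leq2\theta$.

\medskip
{\it Step 4: the next scale.} Put $K'=(1+\e b_2)K$ and $a'=a(K')$. Then $G_\s(\diag(\frac{a'}aI_m,\frac{K'}KI_m))=0$. By (\ref{taylor}) this forces $a'/a=1+\e b_1+o(\e)$.

The normalization of $u$ at scale $\theta h$ is $v'(x)=(K/K')\theta^{-2}v(\theta x)$. In the region appearing in (\ref{flat}) for $K'$, formula (\ref{final}) gives
$$|v'-Q_{K'}|\leq C\theta^2\e+o(\e)\leq\e/2,$$
provided $\theta$ was chosen small enough. By (\ref{cross}) we also have $v'(1,1)\geq\frac12c_1^2-o(1)\geq c_0$. So the conclusion holds along the sequence, which is a contradiction.
\end{proof}

\subsection{Passing to the limit}
\begin{proof}[Proof of Theorem \ref{E}]
Decreasing $\e_0$, we may assume that $\e_0\leq\frac14$, $C_0\e_0\leq\frac12$ and $\theta(1+C_0\e_0)^N<1$. Let $\e_k=2^{-k}\e_0$. Choose numbers $T_k$, with $T_0>2p$ and $T_{k+1}\geq4T_k$, such that Lemmas \ref{start} and \ref{step} apply with $\e_k$ to all $K\geq T_k$. Put $\e(K)=\e_k$ for $T_k\leq K<T_{k+1}$.

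Take $K$ large, and a solution $u$ which is $(K,\e(K))$-flat at scale $1$. In Lemma \ref{step} we have $K/2\leq K'\leq2K$, so $\e(K')\geq\e(K)/2$ as long as $K'\geq T_0$. We thus obtain numbers $K^{(0)}=K,K^{(1)},\dots$ such that $u$ is $(K^{(i)},\e(K^{(i)}))$-flat at scale $\theta^i$. The process continues as long as these numbers stay at or above $T_0$.

We claim that it stops. Flatness at scale $h$, with parameter $K$, implies by (\ref{sigma}) that
\begin{equation}\label{thin}
u(s,0)-u(0)\leq Kh^2\leq s^2/K,\qquad\text{where }s=h/\s(K).
\end{equation}
If the process went on forever, then $\theta^i/\s(K^{(i)})\to0$, by (\ref{sigma}) and the choice of $\e_0$. But a smooth invariant solution satisfies $u=u(0)+|x|^2/(2p)+o(|x|^2)$. This contradicts (\ref{thin}), as $T_0>2p$.

Let $j$ be the last index with $K^{(j)}\geq T_0$. Then $K^{(j)}<2T_0$, and $j\to\infty$ as $K\to\infty$. Put
$$u_j(x)=\theta^{-2j}\big(u(\theta^jx)-u(0)\big),\qquad K_i=K^{(j-i)}.$$
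For $0\leq i\leq j$ the solution $u_j$ is $(K_i,\e(K_i))$-flat at scale $\theta^{-i}$. Whenever $K_{i+1}\geq T_k$ we have $K_{i+1}\leq K_i/(1-C_0\e_k)$. Therefore
\begin{equation}\label{slow}
K_i\leq2T_k(1-C_0\e_k)^{-i}\qquad\text{for every }k.
\end{equation}
With $h=\theta^{-i}$, flatness and monotonicity give
$$0\leq u_j\leq2K_ih^2\ \ \text{for }|x|\leq h,\qquad u_j\geq h^2\ \ \text{for }|x|\geq2h/\s(K_i).$$
By (\ref{sigma}) and (\ref{slow}), both $K_i$ and $1/\s(K_i)$ grow more slowly than any positive power of $h$. Hence for every $\delta\in(0,1)$ there is a constant $C_\delta$, independent of $j$, such that
\begin{equation}\label{growth}
C_\delta^{-1}|x|^{2-\delta}-C_\delta\leq u_j(x)\leq C_\delta(1+|x|)^{2+\delta}\qquad\text{for }|x|\leq\theta^{-j}.
\end{equation}

By (\ref{growth}) and Theorem \ref{A} with $w$ constant, the Hessians of the $u_j$ are locally uniformly bounded. A subsequence thus converges smoothly to an invariant entire solution $u\geq0$ with $u(0)=0$, which satisfies (\ref{growth}) on $\R^n$ for every $\delta$. It also satisfies (\ref{thin}) with $h=1$ and some $K\in[T_0,2T_0]$. The only invariant quadratic solution vanishing at the origin is $|x|^2/(2p)$, and it violates (\ref{thin}). So $u$ is not quadratic.
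\end{proof}

\end{document}
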